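\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bl}{{\bm\lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\title{Zamolodchikov recurrence relations along lines in the Coulomb branch\\ of $\mathcal N=2$ SQCD and linear quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find the large-vev asymptotics of the instanton partition function of the conformal linear quiver $SU(N)^r$, for all $N$ and $r$, arbitrary masses and generic $\Omega$-background. The limit shifts the characteristic polynomials of all gauge nodes by a large multiple of a fixed polynomial $R$. For SQCD this covers every direction in the space of Casimirs. The answer is a closed formula in hypergeometric functions and one Schwarz--Christoffel integral, and we prove it to all instanton orders. It yields a Zamolodchikov recurrence relation for each $R$, with effective couplings that depend only on $M=N-\deg R$. The formula of Bykov and Sysoeva is the case $r=1$, $M=N$. For a generic direction $M=2$, so that at every rank there is a recurrence relation in the ordinary elliptic nome.
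\end{abstract}

\tableofcontents

\section{Introduction}

Zamolodchikov's recurrence relation \cite{Z} reconstructs the four-point Virasoro block from its poles in the internal dimension and its behaviour when that dimension is large. Using the AGT correspondence \cite{AGT}, Poghossian carried it over to the Nekrasov partition function \cite{N} of the $SU(2)$ theory with four flavours \cite{P2}, and later conjectured an $SU(3)$ analogue \cite{P3}. Sysoeva and Bykov found the residues for all $N$ \cite{SB}. In \cite{BS} they obtained the asymptotics of the $SU(N)$ theory with $2N$ flavours when the Casimir of degree $N$ is large and the others are fixed. That derivation combines a saddle point approximation with $qq$-characters, and the estimate of higher correlators behind it is given in outline. The resulting recurrence singles out one effective coupling, studied further in \cite{One}.

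For several gauge nodes, the results known to us concern $N=2$. Cho, Collier and Yin \cite{CCY} obtained a recursion by shifting all internal dimensions together with two external ones. Artemev and Khromov \cite{AK} recently found an elliptic recursion at fixed external dimensions. They use a WKB analysis of the classical BPZ equation and support the passage to finite central charge by checks.

Here we treat any rank, any number of nodes, and a whole family of directions to infinity. The quiver is described by monic polynomials $\bP=(P_0,\dots,P_{r+1})$ of degree $N$. The roots of $P_1,\dots,P_r$ are the vevs, with the bifundamental masses absorbed in them, and $P_0$, $P_{r+1}$ encode the fundamental masses. The bare couplings are $q_1,\dots,q_r$, and we write
\[
z_0=1,\quad z_j=q_1\cdots q_j,\quad q=z_r,\qquad \ep=\ep_1+\ep_2,\quad \hbar=\ep_1\ep_2,\quad \ep_{m,n}=m\ep_1+n\ep_2 .
\]
Fix $2\le M\le N$ and a monic polynomial $R$ of degree $N-M$. We go to infinity along the line
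\begin{equation}\label{line}
\bP(w)=(P_0,\;P_1-wR,\;\dots,\;P_r-wR,\;P_{r+1}),\qquad w\to\infty .
\end{equation}

The answer depends on the polynomials only through the first terms of the expansions
\begin{equation}\label{data}
\frac{P_j(x)}{R(x)}=x^M-\sigma_jx^{M-1}+\Big(\Delta_j+\frac{M-1}{2M}\sigma_j^2\Big)x^{M-2}+\dots,\qquad x\to\infty .
\end{equation}
For $0\le j\le r$ put $\mu_j=(\sigma_{j+1}-\sigma_j)/M$ and $h_j=\frac12M(M-1)\mu_j(\ep-\mu_j)$. With $\nu=1/M$, define
\begin{gather}
K_\alpha={}_2F_1(\alpha,\alpha;1;q),\qquad f_\alpha=(1-q)^{2\alpha}K_\alpha^2,\nonumber\\
D(t)=(1-t)(1-q/t),\qquad X(t)=\frac{D(t)^{-\nu}}{K_\nu}=1+\sum_{n\ne0}X_nt^n,\label{X}
\end{gather}
where the Laurent series is taken in $|q|<|t|<1$. Let $\qq=q+\cO(q^2)$ solve $q\partial_q\ln\qq=1/f_\nu$. The effective couplings $\qq_i=q_i(1+\dots)$ are given by
\begin{equation}\label{couplings}
\qq_1\cdots\qq_r=\qq,\qquad \qq_1\cdots\qq_j=e^{\varphi(z_j)}\ \ (0<j<r),\qquad
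\varphi(t)=\ln t+\frac12\ln\frac{\qq}{q}+\sum_{n\neq0}\frac{X_nt^n}{n}.
\end{equation}
Thus $\varphi$ is the Schwarz--Christoffel integral $\int X\,\dd t/t$. Finally, define $Z^{(\infty)}_R(\bP)$ by
\begin{align}
\hbar\ln Z^{(\infty)}_R={}&\sum_{i=1}^r\Delta_i\ln\frac{\qq_i}{q_i}
+M\!\!\sum_{0\le l<j\le r}\!\!\mu_l(\ep-\mu_j)\ln\Big(1-\frac{z_j}{z_l}\Big)+\sum_{j=1}^{r-1}h_j\ln X(z_j)\nonumber\\
&-M(\Delta_0+\Delta_{r+1})\ln K_\nu+\Big(\frac{M(M+1)}{24}\ep^2-\frac{M(h_0+h_r)}{2(M-1)}\Big)\ln f_\nu\nonumber\\
&+\hbar\Big(\frac{M(M+1)}{24}\ln f_\nu-\frac14\sum_{l=1}^{M-1}\ln f_{l/M}\Big).\label{main}
\end{align}

\begin{theorem}\label{thm1}
Let $\ep_1/\ep_2\notin\mathbb Q$, and suppose that no two roots of $R$ differ by $\ep_{m,n}$ with $m,n\ge1$. Then, at every order in $q_1,\dots,q_r$, the instanton partition function satisfies
\[
Z(\bP(w))=Z_R^{(\infty)}(\bP(w))\,\big(1+\cO(w^{-1})\big).
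\]
\end{theorem}

The corresponding recurrence relation is Theorem \ref{thm2}. The case $r=1$, $R=1$ is the result of \cite{BS}, and the case $N=2$ is that of \cite{Z,AK}. To our knowledge all other cases are new. Through the AGT--W correspondence \cite{W,FL} they are also statements about $W_N$ blocks in the comb channel with $r+1$ semi-degenerate fields.

The proof uses no saddle point approximation. An exact recursion in the instanton number shows that $\hbar\ln Z$ is regular at $\ep_1=\ep_2=0$. By scaling, the limit then reduces to Taylor coefficients of order at most two, which we compute. All statements are about formal power series in the couplings.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s2} defines the partition function and proves the regularity statement.
\item Section \ref{s3} derives (\ref{main}) for $R=1$.
\item Section \ref{s4} reduces a general direction to that case.
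\item Section \ref{s5} compares the result with the literature and with low instanton orders.
\item Section \ref{s6} derives the recurrence relation, and Section \ref{s7} discusses the results.
\item Appendices \ref{aA} and \ref{aB} contain two computations used in Section \ref{s3}.
\end{itemize}

\section{Instanton partition function}\label{s2}

\subsection{Definitions}

Write $P_j(x)=\prod_u(x-a_{j,u})$. A fixed point $\bl$ assigns an $N$-tuple of Young diagrams $\lambda_i=(\lambda_{i,u})$ to each node $1\le i\le r$, and we set $\lambda_0=\lambda_{r+1}=\varnothing$. The box $(k,l)$ of $\lambda_{i,u}$, with $k,l\ge0$, has content $c=a_{i,u}+\ep_{k,l}$. We label boxes by their contents. With $\mathsf W_i=\sum_ue^{a_{i,u}}$ and $\mathsf K_i=\sum_{c\in\lambda_i}e^c$, consider the character
\begin{equation}\label{char}
\mathsf T_{ij}=\mathsf W_i^*\mathsf K_j+e^{-\ep}\mathsf K_i^*\mathsf W_j-(1-e^{-\ep_1})(1-e^{-\ep_2})\mathsf K_i^*\mathsf K_j ,
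\end{equation}
where $*$ reverses all exponents. After cancellations it is a sum of exponentials. The Nekrasov factor $\mathcal N_{ij}$ is the product of their exponents, and
\begin{equation}\label{Zdef}
Z=\sum_\bl Z_\bl,\qquad Z_\bl=\prod_{i=1}^r\frac{q_i^{|\lambda_i|}}{\mathcal N_{ii}}\;\prod_{j=0}^r\mathcal N_{j,j+1}.
\end{equation}
For $r=1$ this is the function of \cite{BS}, with the same $q$, the opposite sign of $\ep_{1,2}$, and mass polynomial $P_0(x)P_2(x+\ep)$.

We also need the sum $Z[\psi]$ in which $Z_\bl$ has an extra factor $\psi_i(c)$ for each box $c\in\lambda_i$. We put $\F[\psi]=\hbar\ln Z[\psi]$ and denote the normalised average over $\bl$ by $\langle\cdot\rangle$.

Following \cite{qq}, introduce $\Y_i=\prod_u\Y_{i,u}$, where
\begin{equation}\label{Y}
\Y_{i,u}(x)=(x-a_{i,u})\prod_{c\in\lambda_{i,u}}\zeta(x-c),\qquad \zeta(x)=\frac{(x-\ep_1)(x-\ep_2)}{x(x-\ep)}=1+\frac{\hbar}{x(x-\ep)}.
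\end{equation}
In particular $\Y_0=P_0$ and $\Y_{r+1}=P_{r+1}$. For generic parameters, $\Y_{i,u}$ has simple zeros at the boxes that can be added to $\lambda_{i,u}$, and simple poles at $c+\ep$ for the boxes $c$ that can be removed. Since $\zeta(x)=\zeta(\ep-x)$, for $i\ne j$ formula (\ref{char}) gives
\begin{equation}\label{bif}
(-1)^{N|\lambda_i|}\mathcal N_{ij}=\prod_{c\in\lambda_i}P_j(c+\ep)\prod_{c\in\lambda_j}\Y_i(c)=\prod_{c\in\lambda_i}\Y_j(c+\ep)\prod_{c\in\lambda_j}P_i(c).
\end{equation}

Let $\bl'$ be $\bl$ with a box $c$ added to $\lambda_{i,u}$. By (\ref{char}), this multiplies $\mathcal N_{ii}$ by the limit of $-(-1)^N\Y_i^{\bl}(x)\Y_i^{\bl'}(x+\ep)$ as $x\to c$. The first sign removes the ratio of the two cancelling weights $x-c$ and $c-x$. Together with (\ref{bif}), we obtain the pole cancellation underlying the $qq$-characters \cite{qq}:
\begin{equation}\label{balance}
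Z_{\bl'}\Res_{x=c}\Y_i^{\bl'}(x+\ep)+Z_\bl\Res_{x=c}\;q_i\psi_i(x)\frac{\Y_{i-1}(x)\Y_{i+1}(x+\ep)}{\Y_i^\bl(x)}=0 .
\end{equation}

\subsection{Regularity of the free energy}

For pure gauge theory the following statement is due to \cite{NO,NY}. We need it for quivers with arbitrary weights $\psi_i$.

\begin{lemma}\label{reg}
Fix a point at which each of $P_1,\dots,P_r$ has simple roots. Let $\psi_i$ be holomorphic near the roots of $P_i$, and let it depend holomorphically on $\ep_{1,2}$ and on any further parameters. Then each coefficient of $\F[\psi]$ is holomorphic in all variables near $\ep_1=\ep_2=0$.
\end{lemma}

\begin{proof}
First let all the $a_{i,u}$ with $1\le i\le r$ be distinct. Divide (\ref{balance}) by $\prod_{v\ne u}\Y_{i,v}(c+\ep)$, which is the same for $\bl$ and $\bl'$, and sum over all such pairs. The residues of $\Y_{i,u}$ add up to $\hbar|\lambda_{i,u}|$, as its expansion at infinity shows. Summing also over $u$ gives
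\begin{equation}\label{rec0}
q_i\partial_{q_i}\F[\psi]=-q_i\sum_u\oint_{a_{i,u}}\frac{\dd x}{2\pi\ii}\,\psi_i(x)\left\langle\frac{\Y_{i-1}(x)\Y_{i+1}(x+\ep)}{\Y_i(x)\prod_{v\neq u}\Y_{i,v}(x+\ep)}\right\rangle .
\end{equation}
The contours are small fixed circles. At a given instanton order we take $\ep_{1,2}$ much smaller than their radii.

By (\ref{Y}), the quantity being averaged is its value on empty diagrams times a product over all boxes of factors $1+\hbar\,\eta(x,c)$. Here $\eta$, which depends on the node and the colour of the box, is holomorphic for $x$ near the circle, $c$ near the roots, and small $\ep_{1,2}$. The average of this product is
\[
\exp\left(\frac{\F[\psi(1+\tau\eta)]-\F[\psi]}{\tau}\right)\Bigg|_{\tau=\hbar}.
\]
Suppose that the lemma holds for all $\psi$ up to total instanton number $k$. Then the quotient is holomorphic in $\tau$ and in the other variables up to that order. Because of the factor $q_i$, equation (\ref{rec0}) gives the lemma at order $k+1$.

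Now let different nodes share roots. The only denominators in (\ref{Zdef}) that vanish at $\ep_1=\ep_2=0$ are linear forms in $\ep_1,\ep_2$. We have shown that $\F[\psi]$ has no poles along them for generic $a_{i,u}$, so it has none for any $a_{i,u}$ allowed in the lemma.
\end{proof}

Let $L$ be a linear combination of the functions $\ln(\Y_i(x)/P_i(x))$, with the points $x$ away from the roots. Then $L=\hbar\sum_c\eta(c)$ with $\eta$ holomorphic. Expanding $\F[\psi e^{\tau\eta}]$ in $\tau$ and setting $\tau=\hbar$, we get
\begin{equation}\label{cum}
\ln\langle e^L\rangle=\langle L\rangle+\tfrac12\mathrm{Var}\,L+\cO(\hbar^2),\qquad \mathrm{Var}\,L=\cO(\hbar),
\end{equation}
with all terms holomorphic. In particular, identities between averages that we derive for generic parameters remain true at $\ep_2=0$ and at $\ep=0$.

\section{Asymptotic behaviour in the symmetric direction}\label{s3}

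\subsection{Structure of the limit}

In this section $R=1$, $M=N$ and $w=A^N$. The symbols $P_i$, $\Delta_i$ refer to the shifted polynomials, whose roots are $a_{i,u}=Ae^{2\pi\ii u/N}+\cO(1)$. For later use we first allow weights $\psi_i=1+\psi_{i,1}x^{-1}+\psi_{i,2}x^{-2}+\dots$, holomorphic at infinity.

The function $\F$ has mass dimension two. Rescale all parameters by $A$. By Lemma \ref{reg}, each coefficient of $\F/A^2$ is holomorphic in the rescaled parameters, and hence in $1/A$. It also depends on $A$ only through $A^N$. Therefore
\begin{equation}\label{scaling}
\F[\psi]=A^2\Phi_0+\Phi_2+\cO(A^{-N}),\qquad \Phi_0=0\ \text{ unless }N=2,
\end{equation}
locally uniformly in the data. Here $\Phi_0$ depends only on the couplings. Each coefficient of $\Phi_2$ is a polynomial of dimension two in $\ep_{1,2}$, $\psi_{i,1}$, $\psi_{i,2}$ and the first two subleading coefficients of the unshifted polynomials.

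From now on $\psi=1$. Transposing all diagrams exchanges $\ep_1$ and $\ep_2$, so $\Phi_2$ is a polynomial in $\ep$ and $\hbar$. Since $\hbar$ already has dimension two,
\begin{equation}\label{split}
\Phi_2=\Phi_2\big|_{\ep_1=\ep,\ \ep_2=0}+\hbar\,G(q_1,\dots,q_r).
\end{equation}
We set $\ep_2=0$ until Subsection \ref{sG}, where $G$ is computed.

\subsection{Quantum Seiberg--Witten curve}

Let $t$ be the operator with $g(x)\,t=t\,g(x+\ep)$, so that $x=\ep\,t\partial_t$. A dot will denote $t\partial_t$. The quantum curve of the quiver \cite{NPS,PT} is
\begin{equation}\label{L}
\cL=\Big\langle P_0(x)\,(1-\Lambda_0t^{-1})(1-\Lambda_1t^{-1})\cdots(1-\Lambda_rt^{-1})\Big\rangle,\qquad \Lambda_j=z_j\frac{\Y_{j+1}(x+\ep)}{\Y_j(x)}.
\end{equation}
The function $\Y_i$ occurs in two adjacent factors only. It cancels from $\Lambda_{i-1}(x)\Lambda_i(x+\ep)$, and by (\ref{balance}) the poles that it produces in $\Lambda_{i-1}+\Lambda_i$ cancel in the sum over $\lambda_i$. The prefactor removes the denominator of $\Lambda_0$. Hence $\cL$ is polynomial in $x$:
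\begin{equation}\label{ode}
\cL=\sum_{l=0}^{r+1}(-t)^{-l}T_l(x)=\prod_{j=0}^r\Big(1-\frac{z_j}t\Big)\cdot\big(x^N+\rho_1(t)x^{N-1}+\dots+\rho_N(t)\big).
\end{equation}
Here $T_l=z_0\cdots z_{l-1}(P_l+\dots)$, where the omitted terms vanish at zero couplings and are absent for $l=0,r+1$.

At $\ep_2=0$, equation (\ref{cum}) allows us to drop the average in (\ref{L}) and replace $\Y_j$ by
\[
Y_j=P_j\exp\langle\ln(\Y_j/P_j)\rangle=P_j\,\big(1+x^{-2}q_j\partial_{q_j}\F+\cO(x^{-3})\big),\qquad 1\le j\le r.
\]
The expansion in $1/x$ then determines $\rho_1$ and $\rho_2$. We need only the combination
\[
\T=\rho_2-\frac{N-1}{2N}\rho_1^2-\frac{N-1}2\ep\dot\rho_1,
\]
which is invariant under the substitutions $x\to x+b(t)$. Put $y_j=z_j/(t-z_j)$. Appendix \ref{aA} shows that $\rho_1$ is independent of $A$ and that
\begin{gather}
\T=\Delta_0(1+y_0)-\Delta_{r+1}y_0+\sum_{j=0}^rh_jy_j(1+y_j)+\sum_{j=1}^r(y_j-y_0)\,z_j\partial_{z_j}\mathcal B,\label{T}\\
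\mathcal B=\F-N\sum_{l<j}\mu_l(\ep-\mu_j)\ln\Big(1-\frac{z_j}{z_l}\Big)+\sum_{i=1}^r\Delta_i\ln q_i-\Delta_{r+1}\ln q.\nonumber
\end{gather}

\subsection{Periods}

Let $\cA$ be a circle centred at $x=A$ whose radius is a small fixed fraction of $|A|$. At a given order only finitely many boxes and shifts by $\ep$ occur, so for large $A$ all zeros and poles stay far from $\cA$. Since $\ln\zeta(x)=\cO(x^{-2})$, every configuration satisfies
\begin{equation}\label{per}
\oint_\cA\ln\big(\Y_i(x)/P_i(x)\big)\,\dd x=0 .
\end{equation}

We now rewrite this condition in the $t$-plane. Fix a node $i$ and expand everything in $t/z_{i-1}$, $z_i/t$ and the $q_j$ with $j\ne i$. Let $\mm$ denote the series with no constant term in these variables, and let $[g]_i$ be the $t^0$ part of $g$. For a convergent series, $[g]_i$ is the mean of $g$ over a circle $|z_i|<|t|<|z_{i-1}|$. The next lemma is a formal version of the relation between periods and monodromy found in \cite{PT}.

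\begin{lemma}\label{period}
Let $a$ be the root of $P_i$ inside $\cA$. There is a unique $p(t)\in a+\mm$ such that $x-p(t)$ is a right factor of $\cL$. It satisfies $[p]_i=a$, and each coefficient of $p/A$ is holomorphic in $1/A$.
\end{lemma}

\begin{proof}
Put $\cL_i=(-t)^i\cL/(z_0\cdots z_{i-1})\in P_i(x)+\mm$ and $\tilde P=P_i/(x-a)$. The remainder of the division of $\cL_i$ by $x-p$ is $\Psi^{-1}\cL_i\Psi$, where $\ep\dot\Psi=p\Psi$. At lowest order, adding $t^n$ to $p$ changes it by $\tilde P(a+n\ep)t^n$, and $\tilde P(a+n\ep)\sim NA^{N-1}$. We can therefore make the remainder vanish order by order, in a unique way, and the stated dependence on $A$ follows. So $\cL_i=\mathcal M\,(x-p)$, where $\mathcal M\in\tilde P+\mm$ is polynomial in $x$.

Define $\Tr\sum_nt^ng_n(x)=\oint_\cA g_0\,\dd x/2\pi\ii$. This functional vanishes on commutators, because the integral is unchanged by shifts of $x$. By the Baker--Campbell--Hausdorff formula, $\Tr\ln$ is additive on products of elements of $1+\mm$. We compute $\Tr\ln(P_i^{-1}\cL_i)$ in two ways.

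Splitting the product (\ref{L}) after its first $i$ brackets gives $\cL_i=\mathcal U_+Y_i(x)\,\mathcal U_-$. Here $\mathcal U_+-1\in\mm$ contains only positive powers of $t$, and $\mathcal U_--1\in\mm$ only negative powers. These factors contribute nothing, so the trace is $\Tr\ln(Y_i/P_i)$, which vanishes by (\ref{per}).

On the other hand,
\[
P_i^{-1}\cL_i=\Big((x-a)^{-1}\,\tilde P^{-1}\mathcal M\,(x-a)\Big)\Big(1-(x-a)^{-1}(p-a)\Big).
\]
The first factor is conjugate to $\tilde P^{-1}\mathcal M$, which is holomorphic inside $\cA$, so it contributes nothing. In the logarithm of the second factor, the $n$-th term has all its poles inside $\cA$ and decays as $x^{-n}$. Only $n=1$ contributes, and it gives $a-[p]_i$.
\end{proof}

\subsection{Leading and next orders}

The scaling argument used for (\ref{scaling}) applies to the coefficients of $T_l$. They are all $\cO(1)$, except that for $1\le l\le r$ the constant term is $-A^Nz_0\cdots z_{l-1}U_l+\cO(1)$, with $U_l=1+\dots$ depending only on the couplings. Thus $p=A\tilde X+\cO(1)$, where
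\[
\tilde X^N=\frac{\sum_{l=1}^r(-t)^{-l}z_0\cdots z_{l-1}U_l}{\prod_{j=0}^r(1-z_j/t)} .
\]
Lemma \ref{period} gives $[\tilde X]_i=1$ for all $i$. In the $i$-th expansion $\tilde X^N\in U_i+\mm$, so these $r$ equations determine the $U_l$ uniquely, order by order. The numerator $-K_\nu^{-N}t^{-1}\prod_{j=1}^{r-1}(1-z_j/t)$ has the required form. It gives the function $X$ of (\ref{X}), which solves all the equations. Hence $\tilde X=X$, and the inner points $z_1,\dots,z_{r-1}$ drop out of the leading curve.

For the next two orders, remove $\rho_1$ by the substitution $x\to x-\rho_1/N$, which turns $\rho_2$ into $\T$. Then insert
\[
\Psi^{-1}x^N\Psi=p^N+\tbinom N2\ep\,p^{N-2}\dot p+\ep^2\Big(\tbinom N3p^{N-3}\ddot p+3\tbinom N4p^{N-4}\dot p^2\Big)+\cO(A^{N-3})
\]
into $\cL\Psi=0$. With $\gamma=\dot X/X$, the result for $N\ge3$ is
\[
p=AX-\frac{\rho_1}N-\frac{N-1}2\ep\gamma-\frac1{NAX}\Big(\T-\frac{N(N^2-1)}{12}\ep^2\big(\dot\gamma-\tfrac12\gamma^2\big)\Big)+\cO(A^{-2}).
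\]
The root is $a=A+\sigma_i/N-\Delta_i/(NA)+\cO(A^{-2})$. Write $\{g\}_i=[g/X]_i$. The terms of order $1/A$ in $[p]_i=a$ give
\begin{equation}\label{ward}
\{\T\}_i-\frac{N(N^2-1)}{12}\ep^2\big\{\dot\gamma-\tfrac12\gamma^2\big\}_i=\Delta_i+\cO(A^{-1}).
\end{equation}
For $N=2$ the two expansions hold with $\T+A^2X^2$ and $\Delta_i+A^2$ in place of $\T$ and $\Delta_i$. Since $\{X^2\}_i=1$, we again obtain (\ref{ward}).

\subsection{Effective couplings}

By (\ref{T}), equation (\ref{ward}) gives the derivative of $\mathcal B$ along the vector field
\[
V_i=\sum_{j=1}^r\{y_j-y_0\}_i\,z_j\partial_{z_j}.
\]
Appendix \ref{aB} shows that $V_i=\qq_i\,\partial/\partial\qq_i$ in the coordinates (\ref{couplings}). It also shows that all other terms in (\ref{ward}) are derivatives along $V_i$:
\begin{equation}\label{ints}
\begin{gathered}
\{1+y_0\}_i=V_i\ln K_\nu^N,\qquad \{y_0\}_i=-V_i\ln(qK_\nu^N),\qquad \big\{\dot\gamma-\tfrac12\gamma^2\big\}_i=\frac{V_i\ln f_\nu}{2(N-1)},\\
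\{y_j(1+y_j)\}_i=\begin{cases}\dfrac{N}{2(N-1)}V_i\ln f_\nu,&j=0,r,\\[6pt]-V_i\ln X(z_j),&0<j<r.\end{cases}
\end{gathered}
\end{equation}
Let $\F^{(\infty)}$ be the first two lines of (\ref{main}). Substituting (\ref{T}) and (\ref{ints}) turns (\ref{ward}) into
\[
\qq_i\frac{\partial}{\partial\qq_i}\big(\F-\F^{(\infty)}\big)=\cO(A^{-1}),\qquad i=1,\dots,r .
\]
The difference is a power series without constant term. Hence $A^2\Phi_0+\Phi_2=\F^{(\infty)}$ at $\ep_2=0$.

\subsection{The term proportional to \texorpdfstring{$\ep_1\ep_2$}{e1 e2}}\label{sG}

The function $G$ in (\ref{split}) depends only on the couplings. We may therefore take $\ep=0$, $P_0=P_{r+1}=x^N$ and $P_1=\dots=P_r=P=x^N-A^N$. Then $\F=A^2\Phi_0+\hbar G+\cO(\hbar^2)$.

For these values only the configurations with $\lambda_1=\dots=\lambda_r$ contribute. To see this, keep a single colour in (\ref{char}). For two gauge nodes,
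\[
\mathsf T_{ij}+\mathsf T_{ij}^*-\mathsf T_{ii}-\mathsf T_{jj}=BB^*,\qquad B=(1-e^{\ep_1})(\mathsf K_i-\mathsf K_j).
\]
If the two diagrams differ, the right-hand side has a positive constant term. The exponents of $\mathsf T_{ii}$ and $\mathsf T_{jj}$ are $\pm\ep_1$ times hook lengths, so $\mathsf T_{ij}$ must have a zero exponent, and $\mathcal N_{ij}=0$.

Thus $G$ depends only on $q$, and we may set $r=1$. It is then the logarithm of the correction factor of \cite{BS}. As in that paper we obtain it from the two-point correlator, and (\ref{cum}) guarantees that no higher correlator enters.

\paragraph{The one-point function.} Write
\[
\langle\ln(\Y/P)\rangle=\ln(Y/P)+\hbar\,\theta(x)+\cO(\hbar^2),\qquad \mathrm{Cov}\big(\ln\Y(x),\ln\Y(x')\big)=\hbar\,C(x,x')+\cO(\hbar^2).
\]
By (\ref{per}), $\theta$ and $C$ integrate to zero over $\cA$. At infinity, $\theta\sim qG'(q)x^{-2}$ and $C=\cO(x^{-2}x'^{-2})$.

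The average $\langle\Y+qx^{2N}/\Y\rangle$ is a polynomial with leading term $(1+q)x^N$. It is homogeneous and depends on $A$ through $A^N$. So its value at $\hbar=0$ has the form $T=(1+q)x^N-U$, and its term of order $\hbar$ is a multiple of $x^{N-2}$. Put $W=Y-qx^{2N}/Y$. By (\ref{cum}), we have $Y+qx^{2N}/Y=T$ and
\begin{equation}\label{one}
W\theta+\tfrac12\,T\,C(x,x)=(1-q)\,qG'\,x^{N-2}.
\end{equation}

Use the coordinate $t=Y/x^N$ and write $t_\pm=t\pm q/t$. Since $t=1-A^N/x^N+\cO(q)$, the circle $\cA$ becomes a loop around $t=0$. We have
\begin{equation}\label{tcoord}
x^N=\frac UD,\quad T=\frac{Ut_+}D,\quad W=\frac{Ut_-}D,\quad \frac{\dd x}W=\frac{\nu x}U\frac{\dd t}t,\qquad \oint_\cA\frac{x^{l-1}\dd x}{2\pi\ii\,W}=\nu\,U^{l/N-1}K_{l/N}.
\end{equation}

\paragraph{The two-point function.} Turn on the weight $\psi(x)=\exp\big(\tau/(x-x')^2\big)$. Then $\partial_\tau\ln Y(x)=C(x,x')$ at $\tau=0$. By (\ref{balance}) and (\ref{cum}), $Y+qx^{2N}\psi/Y$ is holomorphic near the roots of $P$. So is its $\tau$-derivative, which equals $WC+(T-W)/(2(x-x')^2)$. It follows that
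\begin{equation}\label{Xi}
\Xi(x,x')=W(x)W(x')\big(1-2(x-x')^2C(x,x')\big)
\end{equation}
is a symmetric polynomial of degree at most $N$ in each variable. Compare it with
\[
\Xi_0=(1-q)^2x^Nx'^N-(1+q)U(x^N+x'^N)+U^2,\qquad W(x)^2W(x')^2-\Xi_0^2=-4qU^2(x^N-x'^N)^2 .
\]
Both polynomials agree with $W(x)W(x')$ to first order at $x=x'$. Both are invariant under simultaneous $\mathbb Z_N$ rotations of $x$ and $x'$. Hence
\[
\Xi=\Xi_0+(x-x')^2\sum_{l=1}^{N-1}b_l\,x^{l-1}x'^{N-1-l}.
\]
For $1\le l\le N-1$, the coefficient of $x'^{-l-1}$ in $2C$ is therefore
\[
l\,x^{l-1}-\frac{x^{l-1}}{(1-q)W(x)}\Big(l(1-q)^2x^N-l(1+q)U+b_l\Big).
\]
Its integral over $\cA$ vanishes. By (\ref{tcoord}) and the hypergeometric identity (\ref{contig}), this gives $b_l=-NU(1-q)\,q\partial_q\ln f_{l/N}$. Letting $x'\to x$ in (\ref{Xi}), we obtain
\begin{equation}\label{diag}
x^2C(x,x)=\frac{N(1-q)SD}{2t_-^2}-\frac{qN^2D^2}{t_-^4},\qquad S=\sum_{l=1}^{N-1}q\partial_q\ln f_{l/N}.
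\end{equation}

\paragraph{Integration.} Divide (\ref{one}) by $W$ and integrate over $\cA$. With $[\,\cdot\,]$ denoting the $t^0$ part, (\ref{tcoord}) and (\ref{diag}) give
\[
(1-q)\,qG'\,K_{1-\nu}=\frac{N(1-q)S}4\Big[\frac{D^\nu t_+}{t_-^2}\Big]-\frac{qN^2}2\Big[\frac{D^{\nu+1}t_+}{t_-^4}\Big].
\]
We integrate by parts, using $\dot t_\pm=t_\mp$, $\dot D=-t_-$ and $t\partial_t(t_+/t_-)=-4q/t_-^2$:
\[
\Big[\frac{D^\nu t_+}{t_-^2}\Big]=-\nu K_{1-\nu},\qquad
q\Big[\frac{D^{\nu+1}t_+}{t_-^4}\Big]=-\frac{\nu+1}3\,q\Big[\frac{D^\nu}{t_-^2}\Big]=\frac{\nu(\nu+1)}{12}\big[D^{\nu-1}t_+\big].
\]
Since $t_+=1+q-D$, identity (\ref{contig}) gives $[D^{\nu-1}t_+]=-N(1-q)K_{1-\nu}\,q\partial_q\ln f_\nu$. Therefore
\[
G=\frac{N(N+1)}{24}\ln f_\nu-\frac14\sum_{l=1}^{N-1}\ln f_{l/N}.
\]
This is the last line of (\ref{main}), and Theorem \ref{thm1} is proved for $R=1$.

\section{Case of an arbitrary direction}\label{s4}

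Assume for now that the roots of $R$ are distinct modulo $\mathbb Z\ep_1+\mathbb Z\ep_2$. Subsection \ref{sres} removes this assumption. As $w\to\infty$, $M$ roots of each gauge polynomial go to infinity and the others approach the roots of $R$. Accordingly, we have a factorisation into monic polynomials
\[
P_i-wR=P_i^>P_i^<,\qquad P_i^<=R+\cO(w^{-1}),\qquad P_i^>=(P_i/R)_+-w+\cO(w^{-1}),
\]
where $(\cdot)_+$ is the polynomial part. For $j=0,r+1$ put $P_j^>=(P_j/R)_+$.

Split the diagrams in the same way, $\bl=(\bl^>,\bl^<)$. Let $\Y_i^<$ be the product of the factors (\ref{Y}) over the bounded roots, and put $\Y_j^<=P_j/P_j^>$ for $j=0,r+1$. Formula (\ref{bif}) also computes the cross terms between the two groups of roots within a node. It gives the exact decomposition
\begin{equation}\label{decomp}
Z=\sum_{\bl^<}Z_{(\varnothing,\bl^<)}\,Z^>[\psi],\qquad \psi_i(x)=\frac{\Y^<_{i-1}(x)\,\Y^<_{i+1}(x+\ep)}{\Y_i^<(x)\,\Y_i^<(x+\ep)},
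\end{equation}
where $Z^>$ is the partition function of the rank $M$ quiver with polynomials $P_j^>$.

The weights $\psi_i$ equal $1$ at $x=\infty$ and are holomorphic in $1/x$ and $1/w$. So (\ref{scaling}) applies, with $N$ replaced by $M$. Since $\Phi_0$ does not depend on $\psi$, the ratio $Z^>[\psi]/Z_R^{(\infty)}(\bP(w))$ is bounded at each order, for every $\bl^<$.

If $\bl^<$ is not empty, then $Z_{(\varnothing,\bl^<)}=\cO(w^{-1})$. Indeed, the factors involving only the bounded roots remain bounded, by our assumption on $R$. The other factors contribute, for each box $c\in\lambda_i^<$,
\[
\frac{P^>_{i-1}(c)\,P^>_{i+1}(c+\ep)}{P_i^>(c)\,P_i^>(c+\ep)},
\]
with $P_0$ and $P_{r+1}$ in place of $P_0^>$ and $P_{r+1}^>$. This is bounded for every $i$, and it is $\cO(w^{-1})$ for $i=1$. If the first node with $\lambda_i^<\ne\varnothing$ has $i>1$, then $\mathcal N_{i-1,i}$ contains the value of $P_{i-1}^<$ at a root of $P_i^<$, which is $\cO(w^{-1})$.

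It remains to consider $\bl^<=\varnothing$. For $j=0,r+1$ we have $P_j/P_j^>=R\,(1+\cO(x^{-M-1}))$, and $M\ge2$. Hence $\psi_{i,1}$ and $\psi_{i,2}$ are $\cO(w^{-1})$, and the weights do not affect the limit of $\Phi_2$. The polynomials $(P_j/R)_+$ have the leading coefficients (\ref{data}). Section \ref{s3}, applied at rank $M$, now gives $Z^>[\psi]/Z_R^{(\infty)}(\bP(w))\to1$.

Thus $Z/Z_R^{(\infty)}\to1$ along the line. Its coefficients are rational functions of $w$, so the error is $\cO(w^{-1})$.

\section{Tests and comparisons}\label{s5}

\subsection{One node and \texorpdfstring{$R=1$}{R=1}}

Take $\sigma_1=0$. Then $\Delta_1$ is the variable $w_1$ of \cite{BS}, $\qq$ is a constant multiple of its $q_{\rm IR}$, $f_\nu$ is its modular form $f_2$, and $e^G$ is its factor $Z_c$. For $P_0=P_2=x^N-T_0x^{N-1}+T_1x^{N-2}+\dots$, the remaining terms of (\ref{main}) are
\[
N\,\frac{12T_0^2-24T_1+(N+1)\ep^2}{24}\ln f_\nu+\Big(2T_1-\frac{N-2}NT_0^2-\ep T_0\Big)\ln(1-q).
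\]
These agree with \cite{BS}, up to the convention-dependent sign of $\ep T_0$. With $s=\alpha(1-\alpha)$ we have $\ln f_\alpha=-2sq-(s+s^2/2)q^2+\dots$. This gives $G=q^2/512+\dots$ for $N=4$ and $G=3q^2/625+\dots$ for $N=5$, the values reported in \cite{BS} from the instanton sum.

\subsection{\texorpdfstring{$N=2$}{N=2}}

Here $\qq/16$ is the elliptic nome and $K_{1/2}=\theta_3^2$. The conformal dimensions are $(\Delta_j+\ep^2/4)/\hbar$ along the comb and $h_j/\hbar$ at the points $z_j$. The second sum in (\ref{main}) is the AGT $U(1)$ factor, and the last line vanishes. For $r=1$ the rest is Zamolodchikov's prefactor. Each inner point contributes an elliptic integral $\varphi(z_j)$ and a power of
\[
X(z_j)/z_j=\theta_3^{-2}\big(z_j(1-z_j)(z_j-q)\big)^{-1/2},
\]
as in the five-point formula of \cite{AK} at fixed difference of the internal dimensions.

\subsection{Low instanton orders in the new cases}

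First let $r=1$, $N=3$, $R=x-\alpha$ and $\bP(w)=(x^3,\,x^3-wR,\,x^3)$. Then $M=2$, $\mu_j=0$, $\Delta_0=\Delta_2=3\alpha^2/4$ and $\Delta_1=3\alpha^2/4-w$. The coefficient of $q$ in (\ref{main}) is $-w/2-3\alpha^2/8-\ep^2/8$. In (\ref{Zdef}), the large roots are $\pm b-\alpha/2+\cO(w^{-1})$ with $b^2=w-3\alpha^2/4$. They contribute to $\F$
\[
-\sum_\pm\frac{b^2(b\pm\ep)^2}{2b(2b\pm\ep)}\Big(1+\frac{3\alpha^2}{2b^2}\Big)+o(1)=-\frac12\Big(b^2+\frac{\ep^2}4+\frac{3\alpha^2}2\Big)+o(1),
\]
which is the same.

Next let $r=2$, $N\ge3$, $R=1$, $\ep\to0$ and $\bP(w)=(x^N,\,x^N-w,\,(x-\mu)^N-w,\,(x-\mu)^N)$. The coefficient of $q_1q_2$ in (\ref{main}) comes from $h_1\ln X(z_1)$ and equals $(N-1)\mu^2/(2N)$. From (\ref{Zdef}), with $a_u=Ae^{2\pi\ii u/N}$, the same coefficient of $\F$ is
\[
\sum_{u,v}\frac{g_u(\mu)\,g_v(-\mu)}{(a_v-a_u+\mu)^2},\qquad g_u(\mu)=\frac{a_u^2}{N^2}\Big(1-\Big(1-\frac\mu{a_u}\Big)^N\Big).
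\]
As $A\to\infty$, the terms with $u=v$ add up to $-(N-1)(N-5)\mu^2/(12N)$ and the others to $(N^2-1)\mu^2/(12N)$. The total is the predicted value.

\section{Recurrence relation}\label{s6}

\subsection{Residue formula}\label{sres}

We use the residue formula of Sysoeva and Bykov \cite[Section 3]{SB}, proved there for any number of fundamental multiplets. In our conventions it reads as follows. For a single node with polynomial $P$, and any polynomial $g$, let
\[
I(P;g)=\sum_\lambda\frac{(-1)^{N|\lambda|}}{\mathcal N_{11}}\prod_{c\in\lambda}q\,g(c).
\]
Its only poles in the vevs are simple poles at $a_u-a_v=\ep_{m,n}$ with $m,n\ge1$. At a generic point of such a hyperplane put $x_*=a_v$ and
\begin{equation}\label{hat}
P=(x-x_*)(x-x_*-\ep_{m,n})\,\Pi(x),\qquad \hat P=(x-x_*-m\ep_1)(x-x_*-n\ep_2)\,\Pi(x).
\end{equation}
Let $\square$ be the rectangle of contents $x_*+\ep_{k,l}$ with $0\le k<m$ and $0\le l<n$. Then
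\begin{equation}\label{res}
\Res_{a_u-a_v=\ep_{m,n}}I(P;g)=-\frac{I(\hat P;g)}{\ep_{m,n}\kappa_{m,n}}\prod_{c\in\square}\frac{q\,g(c)}{\Pi(c)\Pi(c+\ep)},\qquad
\kappa_{m,n}=\prod_{\substack{-m<k\le m,\ -n<l\le n\\(k,l)\ne(0,0),(m,n)}}\ep_{k,l}.
\end{equation}

At each order this statement involves finitely many derivatives of $g$ at finitely many contents. By polynomial interpolation it therefore holds for any rational $g$ that is regular at those contents.

In the quiver, fix the diagrams of all nodes except the $i$-th. By (\ref{bif}), the dependence on that node is
\[
I(P_i;g)\prod_{c\in\lambda_{i-1}}P_i(c+\ep)\prod_{c\in\lambda_{i+1}}P_i(c),\qquad g(x)=\Y_{i-1}(x)\Y_{i+1}(x+\ep),
\]
with coupling $q_i$. We have $P_i(x)\prod_{c\in\square}\zeta(x-c)=\hat P_i(x)$. So the $\zeta$-factors in $\prod_{c\in\square}g(c)$ turn $P_i$ into $\hat P_i$ in the last two products. Summing over the other nodes gives
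\begin{equation}\label{resq}
\Res_{a_{i,u}-a_{i,v}=\ep_{m,n}}Z(\bP)=-\frac{q_i^{mn}}{\ep_{m,n}\kappa_{m,n}}\prod_{c\in\square}\frac{P_{i-1}(c)P_{i+1}(c+\ep)}{\Pi(c)\Pi(c+\ep)}\;Z(\hat\bP),
\end{equation}
where $\hat\bP$ is $\bP$ with $P_i$ replaced by $\hat P_i$. The bifundamental factors are polynomials, so $Z$ has no other poles in the vevs.

\paragraph{End of the proof of Theorem \ref{thm1}.} Put $H=Z/Z_R^{(\infty)}$. Its coefficient of $\prod q_i^{k_i}$, with the $k_i$ not all zero, has the denominator
\[
\prod_i\prod_{mn\le k_i}\prod_{u\ne v}(a_{i,u}-a_{i,v}-\ep_{m,n}).
\]
On the line (\ref{line}), the numerator and this denominator are polynomials in $w$ and in the coefficients of $R$ and the $P_j$. Under the hypothesis of the theorem, the factors involving two bounded roots have nonzero limits. So the degree of the denominator in $w$ is the same for every allowed $R$. By Section \ref{s4}, the numerator has smaller degree for generic $R$, and specialising $R$ cannot raise it. \qed

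\subsection{Recurrence in the effective couplings}

For each node $i$ and each $m,n\ge1$, let $x_*$ run over the $2N-M-1$ roots of
\begin{equation}\label{roots}
P_i(x+\ep_{m,n})\,R(x)=P_i(x)\,R(x+\ep_{m,n}),
\end{equation}
and put $w_*=P_i(x_*)/R(x_*)$. The polynomial $P_i-w_*R$ vanishes at $x_*$ and at $x_*+\ep_{m,n}$, so it defines $\Pi$ and $\hat P_i$ by (\ref{hat}). Let $\hat\bP=(\hat P_0,\dots,\hat P_{r+1})$ be $\bP(w_*)$ with its $i$-th entry replaced by $\hat P_i$.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1} and for generic $\bP$, the series $H=Z/Z_R^{(\infty)}$ satisfies
\begin{equation}\label{rec}
H(\bP)=1+\sum_{i=1}^r\sum_{m,n\ge1}\sum_{x_*}\frac{\qq_i^{mn}}{w_*\,\kappa_{m,n}\,J}\prod_{c\in\square}\frac{\hat P_{i-1}(c)\,\hat P_{i+1}(c+\ep)}{\Pi(c)\,\Pi(c+\ep)}\;H(\hat\bP),
\end{equation}
where
\[
J=\frac{R(x_*)}{\Pi(x_*)}+\frac{R(x_*+\ep_{m,n})}{\Pi(x_*+\ep_{m,n})}.
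\]
This relation determines $H$ order by order in $\qq_1,\dots,\qq_r$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm1}, each coefficient of $H(\bP(w))-1$ is a rational function of $w$ that vanishes at infinity. It is therefore the sum of its polar parts.

A generic line of the given direction avoids any fixed subvariety of codimension two, and it meets the polar hypersurfaces transversally. So the poles are simple and (\ref{resq}) applies at each of them. They occur when some $P_i-wR$ has two roots differing by $\ep_{m,n}$, that is, at the points $w_*$. These points are finite: $R(x_*)=0$ would force $P_i(x_*)R(x_*+\ep_{m,n})=0$, which is excluded by genericity and the hypothesis on $R$.

A root $a$ of $P_i-wR$ moves with velocity $\dd a/\dd w=R(a)/(P_i-wR)'(a)$. Hence, to first order,
\[
a_{i,u}-a_{i,v}-\ep_{m,n}=(w-w_*)\,J/\ep_{m,n}.
\]
Finally, $\hat P_i/(P_i-w_*R)=1+mn\hbar\,x^{-2}+\cO(x^{-3})$. Passing from $\bP(w_*)$ to $\hat\bP$ thus preserves all $\sigma_j$ and adds $mn\hbar$ to $\Delta_i$. By (\ref{main}),
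\[
Z_R^{(\infty)}(\hat\bP)=(\qq_i/q_i)^{mn}\,Z_R^{(\infty)}(\bP(w_*)).
\]
Inserting these two relations in (\ref{resq}), summing the polar parts and setting $w=0$ gives (\ref{rec}). At each order its right-hand side involves only lower coefficients of $H$.
\end{proof}

\section{Summary and discussion}\label{s7}

We have determined the asymptotics of the $SU(N)^r$ instanton partition function along the lines (\ref{line}) and derived a recurrence relation for each of them. Two facts make a closed formula possible. The instantons attached to the bounded vevs decouple, which lowers the rank from $N$ to $M$. The inner punctures then drop out of the leading curve, so they enter only through the values $\varphi(z_j)$ and $X(z_j)$ and an elementary factor.

The result bears on the distinguished coupling of \cite{BS,One}. The coupling in the recurrence is selected by the direction in which infinity is approached. The same SQCD partition function has a recurrence in the effective coupling of the $SU(M)$ theory for every $2\le M\le N$. The choice $R=x^{N-M}$ corresponds to varying the Casimir of degree $M$ alone. When $M$ does not divide $N$, this coupling is not among the couplings of the $SU(N)$ special vacuum listed in \cite{One}. The direction $R=1$ has the fewest poles, while a generic direction gives the elliptic nome.

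We have not addressed the convergence of (\ref{rec}), or the uniformity of the asymptotics in the instanton number. Our argument for quivers also requires the same shift at every node. For other shifts the inner punctures need not drop out of the leading curve.

\appendix

\section{Subleading coefficients of the quantum curve}\label{aA}

Put $\tilde\Delta_j=\Delta_j+q_j\partial_{q_j}\F$ for the gauge nodes. For $j=0,r+1$ put $\tilde\Delta_j=\Delta_j$ and $Y_j=P_j$. Then
\[
\ln Y_j=N\ln x-\frac{\sigma_j}x+\frac{\tilde\Delta_j-\sigma_j^2/(2N)}{x^2}+\dots
\]
The $j$-th bracket of (\ref{L}) is
\[
1-\frac{z_j}t\,\frac{Y_{j+1}(x)}{Y_j(x-\ep)}=\Big(1-\frac{z_j}t\Big)\big(1-\alpha_jy_jx^{-1}-\beta_jy_jx^{-2}+\dots\big),
\]
where
\[
\alpha_j=N(\ep-\mu_j),\qquad \beta_j=\tilde\Delta_{j+1}-\tilde\Delta_j+\frac{\alpha_j\sigma_j}N+\frac{N+1}2\ep\alpha_j-h_j .
\]

We multiply by these brackets one at a time, starting from $P_0(x)$, for which $\rho_1=-\sigma_0$ and $\T=\Delta_0$. Moving $1-z_j/t$ to the far left replaces $x$ by $x+\ep y_j$. This adds $N\ep y_j$ to $\rho_1$ and preserves $\T$. Multiplying by the second factor then subtracts $\alpha_jy_j$ from $\rho_1$. So before the $j$-th step $\rho_1=-\sigma_0+N\sum_{l<j}\mu_ly_l$, and this step changes $\T$ by
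\begin{multline*}
-\beta_jy_j-\frac{\alpha_jy_j}N(\rho_1+N\ep y_j)-\frac{N-1}{2N}\alpha_j^2y_j^2-\frac{N+1}2\ep\alpha_j\dot y_j\\
=h_jy_j(1+y_j)+(\tilde\Delta_j-\tilde\Delta_{j+1})y_j-\alpha_j\sum_{l<j}\mu_l\,y_j(1+y_l).
\end{multline*}
Here we used $\dot y_j=-y_j(1+y_j)$. Summing over $j$ gives (\ref{T}), because
\[
y_j(1+y_l)=\frac{z_j(y_l-y_j)}{z_l-z_j}=\sum_{k=1}^r(y_k-y_0)\,z_k\partial_{z_k}\ln\Big(1-\frac{z_j}{z_l}\Big)
\]
and $z_j\partial_{z_j}=q_j\partial_{q_j}-q_{j+1}\partial_{q_{j+1}}$, the last term being absent for $j=r$.

\section{Period integrals}\label{aB}

\subsection{Hypergeometric identities}

The binomial series gives $[D^{-\alpha}]=K_\alpha$. Euler's transformation and a comparison of Taylor coefficients give, respectively,
\[
K_{1-\alpha}=(1-q)^{2\alpha-1}K_\alpha,\qquad (1-q)K_{1+\alpha}=K_\alpha+\frac2\alpha\,q\partial_qK_\alpha .
\]
Together they imply
\begin{equation}\label{contig}
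\frac{K_{-\alpha}}{K_{1-\alpha}}=(1-q)^2\frac{K_{1+\alpha}}{K_\alpha}=1+q+\frac{1-q}\alpha\,q\partial_q\ln f_\alpha .
\end{equation}

\subsection{The outer points}

The integrals in this subsection do not depend on $i$. Write $f=f_\nu$ and $E=q\partial_q\ln K_\nu$. From (\ref{X}),
\[
\gamma=-\nu(1+y_0+y_r),\qquad y_r-y_0=\frac{1-q}D,\qquad q\partial_q\ln X=\nu y_r-E .
\]
Integration by parts takes the form $\{\dot g\}=\{\gamma g\}$. We have
\[
\{y_r-y_0\}=(1-q)K_\nu K_{1-\nu}=f,\qquad \{1\}=K_\nu K_{-\nu}=f(1+2NE),\qquad \{\gamma\}=0 .
\]
Thus $V_i$ acts on functions of $q$ as $fq\partial_q$, and in particular $V_i\ln\qq=1$. Solving the three relations gives $\{1+y_0\}=-\{y_r\}=NfE$ and $\{y_0\}=-f(1+NE)$.

For $j=0,r$, the relation $\{\dot y_j\}=\{\gamma y_j\}$ reads $(N-1)\{y_j(1+y_j)\}=\{y_0y_r\}$. Since $y_0y_r=-y_r-q(y_r-y_0)/(1-q)$,
\[
\{y_0y_r\}=f\Big(NE-\frac q{1-q}\Big)=\frac N2V_i\ln f .
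\]
Finally, $\{\gamma^2\}=\{\dot\gamma\}=\nu\{y_0(1+y_0)+y_r(1+y_r)\}=V_i\ln f/(N-1)$. This proves (\ref{ints}) except for the case $0<j<r$.

\subsection{The inner points}

Let $s=z_j$ with $0<j<r$, and put $\xi(s)=\{y_j-y_0\}_i$. On functions of $q$ and $s$ we have $V_i=fq\partial_q+\xi\,s\partial_s$. Also
\[
s\partial_s\xi=\{y_j(1+y_j)\}_i=-\{\gamma y_j\}_i .
\]
Apply $\{\cdot\}_i$ to the rational identity
\[
\big(\gamma(s)-\gamma(t)\big)y_j(t)-\gamma(s)y_0(t)=-\nu y_r(t)-\nu\big(y_r(t)-y_0(t)\big)y_r(s).
\]
The result is
\begin{equation}\label{xi}
s\partial_s\xi+\gamma(s)\xi=fE-\nu fy_r(s)=-fq\partial_q\ln X(s).
\end{equation}
Hence $V_i\ln X(s)=-s\partial_s\xi$, which is the remaining case of (\ref{ints}).

Multiplying (\ref{xi}) by $X(s)$ shows that $V_i\varphi(s)=fq\partial_q\varphi+\xi X$ is independent of $s$. It therefore equals its $s^0$ part, $\frac12(1-f)+[\xi X]$. To compute the last term write $1/X=\sum_ng_nt^n$, where $g_{-n}=q^ng_n$ because $X(t)=X(q/t)$. Then
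\[
\xi=\xi_+=\sum_{n\le0}g_n+\sum_{n>0}g_ns^n\quad(j\ge i),\qquad \xi=\xi_-=\sum_{n\le0}g_n(1-s^n)\quad(j<i).
\]
These satisfy $\xi_+-\xi_-=1/X$ and $\xi_+(s)+\xi_-(q/s)=-2\{y_0\}-\{1\}=f$. It follows that $[\xi_\pm X]=(f\pm1)/2$. So $V_i\varphi(z_j)$ equals $1$ for $j\ge i$ and $0$ for $j<i$. Together with $V_i\ln\qq=1$ and (\ref{couplings}), this gives $V_i\ln\qq_j=\delta_{ij}$.

\end{document}
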